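# The error of the mean-field approximation for lower tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Samotij proved that the naive mean-field approximation gives the leading term of the logarithmic lower tail of the number of edges induced by a random set of vertices of a hypergraph, provided that a container-type parameter $\lambda$ is small. We find the optimal dependence of the error on $\lambda$. It is of order $\lambda\log(1/\lambda)$, uniformly over all thresholds, whereas the previous bound was of order $\lambda^{1/9}$. For the number of copies of an arbitrary graph in $G(n,p)$, we determine the order of the error up to an additive $O(n\log n)$, throughout the range where the approximation is valid. For triangles and $n^{-1/2}\ll p\le 1/\log n$, the error is $\Theta(n/p)$.

## 1. Introduction

The simplest way to make a random structure contain few copies of a pattern is to change the probabilities of its elements while keeping them independent. The naive mean-field approximation asserts that the cheapest such change determines the logarithm of the lower tail probability. This paper asks how accurate that assertion is.

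For subgraph counts in $G(n,p)$, the approximation was justified by Chatterjee and Varadhan [CV] for constant $p$, and for polynomially small $p$ by Chatterjee and Dembo [CD], Eldan [El], and Cook and Dembo [CoD]. Kozma and Samotij [KS] reached the optimal range $p\gg n^{-1/m_2(H)}$, where
$$m_2(H)=\max\left\{\frac{e_F-1}{v_F-2}:F\subseteq H,\ e_F\ge2\right\}.$$
They deduced this from a general theorem about hypergraphs. Later work has gone in two directions. Kwan and Pham [KP] and Jenssen, Perkins, Potukuchi, and Simkin [JPPS1, JPPS2] treated the critical regime $p\asymp n^{-1/m_2(H)}$, where a Poisson term must be added to the approximation. Chin [Ch] and Huang and Li [HL] studied the variational problem itself. These later results concern the leading term. To our knowledge, the best error bound in the general setting of [KS] is still the one given there.

### 1.1. New results

Let $X_H$ be the number of copies of $H$ in $G(n,p)$ and put
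$$i_p(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.$$
Let $\Phi^H_{n,p}(\eta)$ be the minimum of $\sum_e i_p(q_e)$ over all choices of independent edge probabilities $(q_e)$ that give at most $\eta\,\mathbb E X_H$ copies of $H$ in expectation. We study
$$\mathrm{Err}^H_{n,p}(\eta)=\Phi^H_{n,p}(\eta)+\log\mathbb P\big(X_H\le\eta\,\mathbb EX_H\big).$$
For fixed $\eta\in(0,1)$, the main term $\Phi^H_{n,p}(\eta)$ has order $n^2p$. We begin with triangles.

**Theorem 1.** *For every $\eta\in(0,1)$, there are $c,C>0$ such that, whenever $Cn^{-1/2}\le p\le1/\log n$,*
$$cn/p\le \mathrm{Err}^{K_3}_{n,p}(\eta)\le Cn/p.$$

Thus the relative error has order $(p\sqrt n)^{-2}$, while [KS] gives $O((p\sqrt n)^{-1/9})$. For a general graph, the role of $n/p$ is played by
$$\mathcal E=\mathcal E_H(n,p)=\max\big\{n^{4-v_F}p^{2-e_F}:F\subseteq H,\ e_F\ge2\big\}.$$

**Theorem 2.** *For every graph $H$ with at least two edges, every $\eta\in(0,1)$, and every $p_0<1$, there are $c,C>0$ such that, whenever $Cn^{-1/m_2(H)}\le p\le p_0$,*
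$$c\,\mathcal E-Cn\sqrt p\le \mathrm{Err}^{H}_{n,p}(\eta)\le C(\mathcal E+n\log n).$$

The two bounds have the same order when $\mathcal E\ge n\log n$. If $H$ contains a cycle, this holds in a range of $p$ of polynomial width above the threshold. If $H$ is not a matching, then $\mathcal E\ge n$, so the bounds are within a factor $O(\log n)$ for all $p$ below a small constant. For triangles in $G(n,\frac12)$ and fixed $\eta$, the error is $O(n\log n)$, in place of the $O(n^{15/8})$ of [KS, Theorem 1].

Define $\mathrm{Err}^k_{n,p}(\eta)$ in the same way for the number of $k$-term arithmetic progressions in a $p$-random subset of $\{1,\dots,n\}$.

**Theorem 3.** *For all $k\ge3$, $\eta\in(0,1)$, and $p_0<1$, there is a $C$ such that, whenever $n\ge k$ and $n^{-1/(k-1)}\le p\le p_0$,*
$$\big|\mathrm{Err}^k_{n,p}(\eta)\big|\le Cn^{1-1/(k-1)}\log\big(\mathrm e\,p\,n^{1/(k-1)}\big).$$

### 1.2. The main technical result

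Let $\mathcal H$ be a nonempty $r$-uniform hypergraph on $V$ with positive edge weights $d_A$ of total $e(\mathcal H)$. Let $\Delta_k$ be the largest total weight of the edges containing a given set of $k$ vertices. For $q\in[0,1]^V$ and $A\subseteq V$, write
$$q_A=\prod_{v\in A}q_v,\qquad f(q)=\sum_{A\in\mathcal H}d_Aq_A,\qquad D(q)=\sum_{v\in V}i_p(q_v).$$
Let $X$ be the total weight of the edges contained in a $p$-random subset of $V$, let $\mu=\mathbb EX$, and define
$$I(\eta)=-\log\mathbb P(X\le\eta\mu),\qquad \Phi(\eta)=\min\{D(q):f(q)\le\eta\mu\}.$$
Our hypothesis is that of [KS, Theorem 5]:
$$\Delta_k\le K(\lambda p)^{k-1}\,\frac{e(\mathcal H)}{|V|}\qquad\text{for } k=1,\dots,r. \tag{1}$$
The case $k=1$ forces $K\ge r$.

**Theorem 4.** *Suppose that $p\in(0,1)$ and that (1) holds with $\lambda\in(0,1]$. Then, for every $\eta\ge0$,*
$$I(\eta)\ge\Phi(\eta+\varepsilon),\qquad\text{where}\quad \varepsilon=\frac{10^4Kr^2}{1-p}\,\lambda\log\frac{\mathrm e}{\lambda}+\frac{2K}{\sqrt{p(1-p)|V|}}.$$

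Kozma and Samotij proved that $I(\eta)\ge(1-\varepsilon)\Phi(\eta+\varepsilon)-C$ for $p\le p_0$, with $\lambda$ of order $\varepsilon^9$ and $C$ of order $\varepsilon^{-9}$. Since $\Phi\le p|V|/(1-p)$, Theorem 4 gives this with $\lambda$ of order $\varepsilon/\log(1/\varepsilon)$, with $C$ of order $\varepsilon^{-2}$, and without the factor $1-\varepsilon$.

For fixed $\eta$, the first term of $\varepsilon$ changes $\Phi$ by $O(\lambda\log(\mathrm e/\lambda)p|V|)$. This is also what the union bound over fingerprints costs in the container method [BMS, ST], which deals with $\eta=0$. The second term bounds the order of the standard deviation of $X/\mu$. It is dominated by the first for progressions and for all graphs other than matchings.

### 1.3. Lower bounds on the lower tail

The dependence on $\lambda$ in Theorem 4 cannot be improved, even for $r=2$.

**Theorem 5.** *There are $\eta\in(0,1)$ and $c>0$ with the following property. For all $p\le\frac12$ and $\lambda\le c$, there are arbitrarily large weighted graphs that satisfy (1) with $K=4$ and have*
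$$I(\eta)<\Phi\big(\eta+c\lambda\log(1/\lambda)\big).$$

We do not claim that the second term of $\varepsilon$ is necessary, nor that the dependence on $K$ and $r$ is optimal. We also do not determine the constant in front of $\mathcal E$ in Theorem 2, or whether the logarithm there is needed.

### 1.4. Organisation of the paper

Section 2 outlines the arguments. Section 3 sets up a random exposure process and proves the key lemma. Section 4 proves Theorem 4, and Section 5 proves the upper bound in Theorem 2. All lower bounds on probabilities are in Section 6. Section 7 derives Theorems 1 and 3.

## 2. Proof outline

Let $Y$ be the random set conditioned on the lower tail event, so that $I(\eta)$ is the relative entropy of $Y$. Kozma and Samotij reveal $Y$ on a small set and show that the other coordinates become almost independent along typical edges. Related statements are known as pinning lemmas or correlation rounding [Mo, RT, JKR]. We keep this idea and change its use in three ways.

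First, we do not discard the revealed coordinates. We expose the vertices in random order, as in Radhakrishnan's entropy method [Ra] and in [JPPS2], and record the conditional probability of each vertex at the moment it is exposed. The expected cost of the resulting vector is exactly $I(\eta)$. Roughly speaking, the coordinates exposed at time $s\in[0,1]$ carry an error of $\lambda/s$. Integrating $\min\{1,\lambda/s\}$ gives $\lambda\log(\mathrm e/\lambda)$.

Second, we reduce all dependencies to dependencies between pairs, and we measure them through square roots of probabilities. The error then shrinks with the number of edges, which makes the result uniform in $\eta$.

Third, $\Phi$ need not be convex (see [HL]), so comparing averages is not enough. However, the likelihood ratio of $Y$ is constant. This forces the cost of our vector to be concentrated, and only the *expected* number of edges has to be estimated.

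For subgraph counts, the loss at early times can be avoided. We fix a weak regularity partition and the degrees of all vertices into its parts, at a cost of $O(n\log n)$. This removes the large eigenvalues of the Hessian of the count, after which a single time $s$ suffices. Splitting off a low-rank part in this way is a familiar device for Ising models; see, for example, [KLR]. The matching lower bound comes from a two-round exposure whose second round avoids the pairs that would complete unusually many copies.

## 3. Random exposure

### 3.1. Preliminaries

Let $\pi$ be the law of the $p$-random subset of $V$, viewed as a measure on $\{0,1\}^V$. Put $\mathcal L=\{y:f(y)\le\eta\mu\}$ and
$$N=\frac{p|V|}{1-p}.$$
Considering the empty set shows that $I(\eta),\Phi(\eta)\le N$. Replacing $q_v$ by $\min\{q_v,p\}$ increases neither $D$ nor $f$, so minimisers lie in $[0,p]^V$.

For $0<q\le p$, we have $i_p'(q)=-\log z$, where $z=\frac{p(1-q)}{q(1-p)}\ge1$. The inequalities $i_p''(q)\ge1/p$, $\log z\le z-1$, and $\log^2z\le(z-1)^2/z$ give
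$$i_p(q)\ge\frac{(p-q)^2}{2p},\qquad 0\le-q\,i_p'(q)\le\frac p{1-p},\qquad q(1-q)\,i_p'(q)^2\le\frac{2i_p(q)}{1-p}. \tag{2}$$
The logarithm of the likelihood ratio of $\mathrm{Ber}(q)$ to $\mathrm{Ber}(p)$ at $y\in\{0,1\}$ is
$$i_p(q)+(y-q)\,i_p'(q), \tag{3}$$
where the last term is read as zero if $y=q=0$.

**Lemma 6.** *Suppose that $\Delta_1\le Ke(\mathcal H)/|V|$ and let $q\in[0,p]^V$.*

(i) *For $t\ge0$, we have $D(\mathrm e^{-t}q)\le D(q)+tN$ and $f(\mathrm e^{-t}q)\le \mathrm e^{-t}f(q)$.*

(ii) *For $t\in[0,1]$, the vector $q'=q+t(p-q)$ satisfies $D(q')\le(1-t)D(q)$ and $f(q')\le f(q)+tK\mu\sqrt{2D(q)/(p|V|)}$.*

(iii) *For $0<\eta_1\le\eta_2$, we have $\Phi(\eta_1)-\Phi(\eta_2)\le(\eta_2-\eta_1)N/\eta_1$. If $\eta_2\le1$, then also $\Phi(\eta_1)-\Phi(\eta_2)\ge(1-\eta_1)(\eta_2-\eta_1)p|V|/(2K^2)$.*

*Proof.* Part (i) follows from the second inequality in (2). In (ii), the first bound is convexity. For the second, the partial derivatives of $f$ on $[0,p]^V$ are at most $K\mu/(p|V|)$, and $\sum_v(p-q_v)\le\sqrt{2p|V|D(q)}$ by (2).

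The upper bound in (iii) follows from (i). For the lower bound, assume that $\eta_1<1$, let $q$ be a minimiser for $\eta_1$, and put $\kappa=K\sqrt{2D(q)/(p|V|)}$. Taking $t=1$ in (ii) gives $\kappa\ge1-\eta_1$. Taking $t=(\eta_2-\eta_1)/\kappa$ then gives $\Phi(\eta_1)-\Phi(\eta_2)\ge tD(q)=(\eta_2-\eta_1)\kappa p|V|/(2K^2)$. ∎

### 3.2. The exposure process

Let $Y$ be a random element of $\{0,1\}^V$. We write $Y|_S$ for its restriction to $S$; recall that $Y_S$ denotes a product. Call $Y$ *$p$-bounded* if $\mathbb P(Y_v=1\mid Y|_{V\setminus v})\le p$ for every $v$. In that case, integrating out one coordinate at a time gives
$$\mathbb E[Y_B\mid Y|_S]\le p^{|B|}\qquad\text{for disjoint }B,S. \tag{4}$$
The measure $\pi(\cdot\mid\mathcal L)$ is $p$-bounded, because $\mathcal L$ is decreasing.

Let $(\tau_v)_{v\in V}$ be independent uniform elements of $[0,1]$, independent of $Y$, and let $W_s=\{v:\tau_v\le s\}$. Define $\bar q=\mathbb EY$ and
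$$q_v^S=\mathbb E[Y_v\mid Y|_{S\setminus v}],\qquad \tilde q_v=q_v^{W_{\tau_v}},\qquad \delta_{vu}(S)=\Big(\sqrt{q_v^{S\cup u}}-\sqrt{q_v^{S\setminus u}}\Big)^2 .$$
Thus $\tilde q_v$ is the conditional probability of $Y_v=1$ just before $v$ is exposed. Finally, let
$$h(s)=\sum_v\mathbb E\,i_{\bar q_v}\big(q_v^{W_s}\big).$$
This is a polynomial in $s$ that does not depend on $p$.

**Lemma 7.** *The following hold.*

(i) *$\sum_v\mathbb E\,i_p(q_v^{W_s})=D(\bar q)+h(s)$ and $D_{KL}(Y\,\|\,\pi)=\mathbb ED(\tilde q)=D(\bar q)+\int_0^1h$.*

(ii) *$h(s)\ge\sum_v\mathbb E\big(\sqrt{q_v^{W_s}}-\sqrt{\bar q_v}\big)^2$ and $h'(s)\ge\sum_{u\ne v}\mathbb E\,\delta_{vu}(W_s)$.*

*Proof.* If $a$ is a random element of $[0,1]$ and $b$ is a conditional expectation of $a$, then
$$\mathbb E\,i_p(a)-\mathbb E\,i_p(b)=\mathbb E\,i_b(a)\ge\mathbb E(\sqrt a-\sqrt b)^2.$$
The inequality is the usual comparison of relative entropy with the Hellinger distance. This gives the first statements of (i) and (ii). The rest of (i) is the chain rule, applied in the order of the $\tau_v$. For the rest of (ii), apply the identity $\frac d{ds}\mathbb E\phi(W_s)=\sum_u\mathbb E[\phi(W_s\cup u)-\phi(W_s\setminus u)]$ to $\phi(S)=\mathbb E\,i_p(q_v^S)$. ∎

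The identity in (i) is a form of the area theorem of coding theory [MMU].

### 3.3. The key lemma

Fix $s\in(0,1)$. Write $W=W_s$, $q=q^W$, and $S'=S\setminus W$ for $S\subseteq V$. Let $\mathbb E_W$ be the conditional expectation given $W$ and $Y|_W$. For $A\in\mathcal H$ and $v\in A'$, put
$$\alpha_A=\mathbb E_W Y_{A'},\qquad \beta_{A,v}=q_v\,\mathbb E_WY_{A'\setminus v},\qquad \gamma_A=q_{A'}.$$
These numbers would coincide if the unexposed coordinates were conditionally independent.

**Lemma 8.** *Let $Y$ be $p$-bounded.*

(i) *Let $\bar\Delta=\sum d_Ad_Bp^{|A\cup B|}$, where the sum is over all $A,B\in\mathcal H$ with $|A\cap B|\ge2$. Then*
$$\mathbb E\sum_{A:\,A\cap W=\emptyset}d_A|\gamma_A-\alpha_A|\le2rs^{1-r/2}\sqrt{\bar\Delta\,h'(s)}.$$

(ii) *Suppose that (1) holds and put*
$$\varrho(s)=\frac{\mathrm e^2r^2K\lambda}{p|V|}\,h'(s)+r^4\mathrm e^{-\lfloor s/(r\lambda)\rfloor}.$$
*Then*
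$$\mathbb E\sum_Ad_Ap^{|A\cap W|}\sum_{v\in A'}\big(\sqrt{\beta_{A,v}}-\sqrt{\alpha_A}\big)^2\le\frac{\mu\varrho(s)}r,$$
$$\mathbb E\sum_Ad_Ap^{|A\cap W|}\big(\sqrt{\gamma_A}-\sqrt{\alpha_A}\big)^2\le\mu\varrho(s).$$

*Proof.* Fix a linear order on $V$. For distinct $u,v\in A$, let $P=P(A,v,u)$ be the set of elements of $A\setminus v$ that precede $u$. If $u,v\in A'$, define
$$a_{A,v,u}=p^{r-2-|P'|}\,\mathbb E_W\big[Y_{P'\cup u}\,\delta_{vu}(W\cup P)\big],$$
and define $b_{A,v,u}$ in the same way with $\sqrt{\delta_{vu}}$ in place of $\delta_{vu}$. Otherwise, let both be zero.

*Reduction to pairs.* Let $v\in A'$ and let $B$ be an initial segment of $A'\setminus v$. Put $\omega^+=p^{r-1-|B|}\mathbb E_WY_{B\cup v}$ and $\omega^-=p^{r-1-|B|}q_v\mathbb E_WY_B$. We claim that
$$\big|\sqrt{\omega^+}-\sqrt{\omega^-}\big|\le\sum_{u\in B}\sqrt{a_{A,v,u}},\qquad |\omega^+-\omega^-|\le2\sqrt p\sum_{u\in B}b_{A,v,u}. \tag{5}$$
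We may assume that $B\ne\emptyset$ and that $\omega=p^{r-1-|B|}\mathbb E_WY_B$ is positive. For $u\in B$, let $t_u^-$ and $t_u^+$ be the probabilities under $\mathbb E_W$ that $Y_v=1$, conditioned further on $Y_{P'}=1$ and on $Y_{P'\cup u}=1$, respectively. Both are at most $p$, and $\delta_{vu}(W\cup P)=(\sqrt{t_u^+}-\sqrt{t_u^-})^2$ when $Y_{P'\cup u}=1$.

The number $t^+$ of each element of $B$ is the number $t^-$ of the next. Moreover, $\omega^-=\omega t^-_{\min B}$ and $\omega^+=\omega t^+_{\max B}$. By (4), $\omega\le p^{r-2-|P'|}\mathbb E_WY_{P'\cup u}$ for every $u\in B$. Telescoping now proves (5).

To compare $\beta_{A,v}$ with $\alpha_A$, use (5) with $B=A'\setminus v$. To compare $\gamma_A$ with $\alpha_A$, go through $v\in A'$ in increasing order and use (5) with $B=\{u\in A':u<v\}$, bounding each $q_w$ with $w>v$ by $p$. Put
$$R=\mathbb E\sum_Ad_A\sum_{u\ne v}a_{A,v,u},\qquad R^*=\mathbb E\sum_Ad_A\sum_{u\ne v}b_{A,v,u}.$$
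The left-hand side in (i) is then at most $2\sqrt p\,R^*$. By the Cauchy–Schwarz inequality, the left-hand sides in (ii) are at most $rR$ and $r^2R$.

*Change of measure.* Define
$$z_w=\mathbf 1_{w\in W}\Big(p+\frac{1-s}sY_w\Big),\qquad J_{vu}=\sum_{A\ni u,v}d_A\,p^{r-2-|P|}z_P .$$
Let $\phi(S)$ be either $Y_u\delta_{vu}(S)$ or $Y_u\sqrt{\delta_{vu}(S)}$. It does not depend on whether $u$ or $v$ belongs to $S$. As $W\cap P$ is independent of $W\cup P$,
$$\begin{aligned}\mathbb E\big[\mathbf 1_{u,v\notin W}\,p^{|P\cap W|}Y_{P'}\,\phi(W\cup P)\big]&=(1-s)^2\,\mathbb E\Big[\prod_{w\in P}\big(sp+(1-s)Y_w\big)\,\phi(W\cup P)\Big]\\&=(1-s)^2\,\mathbb E\big[z_P\,\phi(W)\big].\end{aligned}$$
Consequently,
$$R\le\sum_{u\ne v}\mathbb E\big[J_{vu}Y_u\,\delta_{vu}(W)\big],\qquad R^*\le\sum_{u\ne v}\mathbb E\big[J_{vu}Y_u\sqrt{\delta_{vu}(W)}\big]. \tag{6}$$

*Moments.* We have $0\le z_w\le1/s$, and the conditional mean of $z_w$ given all the other $z$-variables is at most $p$. Hence, if $\Pi\ge0$ is a function of $(z_w)_{w\in S}$ and $u,v\notin S$, then
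$$\mathbb E[\Pi J_{vu}]\le\mathbb E[\Pi]\sum_{A\ni u,v}d_A\,p^{r-2}(ps)^{-|A\cap S|}. \tag{7}$$
Also, $J_{vu}$ does not involve $Y_u$. So a factor $Y_u$ multiplying a nonnegative function of $J_{vu}$ may be replaced by $p$ in upper bounds on expectations.

Applying (7) to each term of $J_{vu}$ gives $\sum_{u\ne v}p^2\,\mathbb EJ_{vu}^2\le r^2s^{2-r}\bar\Delta$. Part (i) now follows from (6), the Cauchy–Schwarz inequality, and Lemma 7(ii).

For (ii), we use a moment estimate in the style of [JOR]. Put $J_0=K\lambda\mu/(p|V|)$. By (1), the sum in (7) is at most
$$\sum_{S_0\subseteq S}\Delta_{2+|S_0|}\,p^{r-2}(ps)^{-|S_0|}\le J_0(1+\lambda/s)^{|S|},$$
where $\Delta_k=0$ for $k>r$. Each term of $J_{vu}^j$ involves at most $jr$ variables, so $\mathbb EJ_{vu}^{j+1}\le J_0\,\mathrm e^{jr\lambda/s}\,\mathbb EJ_{vu}^j$. For $k=\lfloor s/(r\lambda)\rfloor$, this yields $\mathbb EJ_{vu}^{k+1}\le(\mathrm eJ_0)^k\,\mathbb EJ_{vu}$. Therefore
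$$\mathbb E\big[J_{vu}\mathbf 1_{J_{vu}>\mathrm e^2J_0}\big]\le \mathrm e^{-k}\,\mathbb EJ_{vu}.$$
Split the first sum in (6) according to whether $J_{vu}\le \mathrm e^2J_0$. Since $\delta_{vu}\le p$ and $\sum_{u\ne v}p^2\,\mathbb EJ_{vu}\le r^2\mu$, we obtain
$$R\le \mathrm e^2J_0h'(s)+r^2\mu\,\mathrm e^{-k}=\mu\varrho(s)/r^2 .\qquad ∎$$

## 4. Upper bounds for the lower tail

In this section, we prove Theorem 4. We may assume that $\eta<1$, so that $I=I(\eta)>0$. Let $Y$ have law $\pi(\cdot\mid\mathcal L)$, so that $D_{KL}(Y\,\|\,\pi)=I$. Put
$$\xi=\min\{f(q)/\mu:q\in[0,p]^V,\ D(q)\le I\}\le1.$$
It is enough to show that $\xi\le\eta+\varepsilon$.

### 4.1. Two estimates

Define a random vector $x(s)\in[0,p]^V$ by setting $x_v(s)=\tilde q_v$ for $v\in W_s$ and $x_v(s)=q_v^{W_s}$ otherwise. Put
$$\Gamma(s)=\frac1N\int_s^1(1-t)h'(t)\,dt,\qquad \varepsilon_1=\frac{2K}{\sqrt{p(1-p)|V|}}.$$

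**Claim 9.** *We have $0\le\Gamma(s)\le1$ and $\mathbb Ef(x(s))/\mu\ge\xi(1+\Gamma(s))-\varepsilon_1$.*

*Proof.* Write $W=W_s$ and $x=x(s)$. Let $\nu_W$ and $\pi_W$ be the laws of the coordinates in $W$ under $\pi(\cdot\mid\mathcal L)$ and $\pi$. By Bayes' rule,
$$I=\log\frac{\nu_W(Y|_W)}{\pi_W(Y|_W)}-\log\pi\big(\mathcal L\mid Y|_W\big).$$
By (3), the first term equals $\sum_{v\in W}i_p(\tilde q_v)+M$, where $M=\sum_{v\in W}(Y_v-\tilde q_v)i_p'(\tilde q_v)$ is a sum of martingale differences. The second term is the relative entropy of the conditional law of the unexposed coordinates, and it is at most $N$. By Lemma 7(i), it equals $\sum_{v\notin W}i_p(q_v^W)+T$ for some $T\in[0,N]$. Thus, for every outcome,
$$I=D(x)+T+M .$$

Lemma 7(i) also gives $\mathbb ED(x)=D(\bar q)+\int_0^sh+(1-s)h(s)$, so $\mathbb ET=N\Gamma(s)$. In particular, $0\le\Gamma(s)\le1$. By (2), $\mathbb EM^2\le2I/(1-p)$. Since $\mathbb EM=0$, the negative part of $M$ satisfies $\mathbb EM_-\le\frac12\sqrt{2I/(1-p)}$.

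Let $x'=\mathrm e^{-T/N}x$. Lemma 6(i) gives $D(x')\le I-M$ and $f(x)\ge(1+T/N)f(x')$. If $D(x')>I$, apply Lemma 6(ii) to $x'$ with $t=1-I/D(x')$, noting that $t\sqrt{D(x')}\le M_-/\sqrt I$. Whether or not this step is needed, we get
$$\xi\le f(x')/\mu+Z,\qquad\text{where } Z=KM_-\sqrt{2/(p|V|I)}.$$
Hence $f(x)/\mu\ge(1+T/N)\xi-2Z$. Take expectations and use $2\mathbb EZ\le\varepsilon_1$. ∎

Next, let $y_v(s)=\tilde q_v$ for $v\in W_s$ and $y_v(s)=Y_v$ otherwise. Define
$$F(s)=\mathbb Ef(y(s))/\mu,\qquad\Lambda(s)=2\sqrt{F(s)\varrho(s)}+\varrho(s).$$
The function $F$ is a polynomial, and $F(0)\le\eta$.

**Claim 10.** *For $s\in(0,1)$,*
$$F'(s)\le r,\qquad (1-s)F'(s)\le\Lambda(s),\qquad \mathbb Ef(x(s))/\mu\le F(s)+\Lambda(s).$$

*Proof.* Use the notation of Lemma 8 and put $c_A=d_A\tilde q_{A\cap W}\le d_Ap^{|A\cap W|}$. The times $\tau_v$ are independent of $Y$, so
$$\mu F(s)=\mathbb E\sum_Ac_A\alpha_A,\qquad \mathbb Ef(x(s))=\mathbb E\sum_Ac_A\gamma_A.$$
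Each $v\notin W$ is exposed at rate $1/(1-s)$, and $y_v$ then changes from $Y_v$ to $q_v^W$. Hence
$$(1-s)\mu F'(s)=\mathbb E\sum_Ac_A\sum_{v\in A'}(\beta_{A,v}-\alpha_A).$$
The first assertion holds because $c_A\beta_{A,v}\le d_Ap^r$ and $\mathbb E|A'|=r(1-s)$. For the other two, write $\beta-\alpha=2\sqrt\alpha(\sqrt\beta-\sqrt\alpha)+(\sqrt\beta-\sqrt\alpha)^2$, and likewise for $\gamma-\alpha$. Then apply the Cauchy–Schwarz inequality and Lemma 8(ii). ∎

### 4.2. The argument

*Proof of Theorem 4.* Put
$$L=\frac{15Kr^2\lambda}{1-p},\qquad\varepsilon_2=150L\log\frac{\mathrm e}\lambda .$$
Then $\varepsilon_1+3\varepsilon_2\le\varepsilon$. Suppose for a contradiction that $\xi>\eta+\varepsilon_1+3\varepsilon_2$. In particular, $\varepsilon_2<1/3$.

Let $s_0=\varepsilon_2/r$, so that $F(s_0)\le\eta+\varepsilon_2$ by Claim 10. Let $s_1\le\frac12$ be maximal such that $F\le\eta+2\varepsilon_2$ on $[s_0,s_1]$. We work on this interval, with the function
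$$g(s)=\xi\Gamma(s)+\varepsilon_2 .$$
We have $\varepsilon_2\le g\le2\xi$ and $F\le\xi$. Claims 9 and 10 give $g\le\Lambda$.

If $\varrho\le\xi$, then $\Lambda\le3\sqrt{\xi\varrho}$, so $\Lambda\le9\xi\varrho/\Lambda\le9\xi\varrho/g$. If $\varrho>\xi$, then $\Lambda\le3\varrho\le6\xi\varrho/g$. In both cases,
$$g\le\Lambda\le9\xi\varrho/g. \tag{8}$$
In particular, $\varrho\ge\varepsilon_2^2/9$.

As $s_0/(r\lambda)\ge2250\log(\mathrm e/\lambda)$, the second term in the definition of $\varrho$ is at most $r^4\lambda^2\le\varepsilon_2^2/18\le\varrho/2$. The first term is at most $-L\Gamma'$, since $h'\le-2N\Gamma'$ for $s\le\frac12$. Therefore $\xi\varrho\le-2Lg'$, and (8) gives $\Lambda\le-18Lg'/g$. Integrating,
$$\int_{s_0}^{s_1}\Lambda\le18L\log\frac2{\varepsilon_2}\le18L\log\frac{\mathrm e}\lambda=0.12\,\varepsilon_2 . \tag{9}$$

By Claim 10 and (9), $F(s_1)\le\eta+1.24\,\varepsilon_2$. The maximality of $s_1$ forces $s_1=\frac12$. But $\Lambda\ge g\ge\varepsilon_2$ and $s_0<\frac13$, so the integral in (9) is at least $\varepsilon_2/6$. This is a contradiction. ∎

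## 5. Upper bounds for subgraph counts

Here and in Section 6.2, $V=E(K_n)$ and $\mathcal H$ consists of the edge sets of the copies of $H$, so $r=e_H$. Constants $c,C$ may depend on $H$, $\eta$, and $p_0$. Put
$$\sigma^2=\frac{\mathcal E}{n^2p}=\max_{F\subseteq H,\,e_F\ge2}n^{2-v_F}p^{1-e_F},\qquad m=\frac\mu{n^2p}.$$
By choosing the constant in Theorem 2 large, we may assume that $\sigma$ is small and that $n$ and $n^2p$ are large.

A copy of a subgraph $F\subseteq H$ without isolated vertices lies in $\Theta(n^{v_H-v_F})$ copies of $H$. So, for every set $S$ of at most $4r$ pairs and every $e\in S$,
$$\sum_{A\ni e}p^{|A\setminus S|}\le Cm,\qquad\sum_{A\ni e,\ |A\cap S|\ge2}p^{|A\setminus S|}\le C\sigma^2m. \tag{10}$$

### 5.1. The Hessian

We identify vectors indexed by $V$ with symmetric matrices with zero diagonal. Matrices are viewed as kernels on $\{1,\dots,n\}$ with the uniform probability measure, and all norms are normalised accordingly. In particular, $\|w\|_\square=n^{-2}\max_{S_1,S_2}|\sum_{S_1\times S_2}w|$. Let
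$$t(w)=\mathbb E\prod_{ij\in E(H)}w(x_i,x_j),$$
where the $x_i$ are independent uniform vertices.

**Lemma 11.** *Let $a,b,U$ be symmetric matrices with entries in $[0,1]$, where $U$ is constant on the blocks $V_i\times V_j$ of a vertex partition. Suppose that $\|a-U\|_\square,\|b-U\|_\square\le\gamma$. Let $\zeta=b-a$, and let $\bar\zeta(x,y)$ be the average of $\zeta(x,\cdot)$ over the part containing $y$. Then*
$$|t(b)-t(a)-\nabla t(a)\cdot\zeta|\le r^3(4\gamma)^{1/4}\|\zeta\|_2^2+r^2\|\bar\zeta\|_2^2 .$$

*Proof.* Let $w$ lie on the segment from $a$ to $b$. The fourth power of the operator norm of $w-U$ is at most the $4$-cycle density of $w-U$. Fixing two adjacent vertices of the cycle shows that this density is at most $4\|w-U\|_\square\le4\gamma$.

The second derivative of $t$ at $w$ in direction $\zeta$ is a sum over ordered pairs $e,e'$ of distinct edges of $H$. Each term has $\zeta$ on $e$ and $e'$, and $w$ on the other edges. Choose $i\in e\setminus e'$ and $j\in e'\setminus e$. One at a time, replace $w$ by $U$ on every edge other than $e,e'$ that contains $i$ or $j$.

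Let $kl$ be such an edge. Neither $k$ nor $l$ lies in $e\cap e'$, and neither $\zeta$-factor depends on both $x_k$ and $x_l$. Fix all the other variables. The change caused by this replacement is then the bilinear form $w-U$ evaluated at two functions, each containing at most one $\zeta$-factor. Bound it using the operator norm and average over the other variables. By the Cauchy–Schwarz inequality, the change is at most $(4\gamma)^{1/4}\|\zeta\|_2^2$.

After the replacements, each of $x_i$ and $x_j$ appears in one $\zeta$-factor, and elsewhere only through its part. Both factors may therefore be replaced by $\bar\zeta$, and the term is at most $\|\bar\zeta\|_2^2$ in absolute value. Taylor's theorem completes the proof. ∎

### 5.2. The argument

*Proof of the upper bound in Theorem 2.* We may assume that $np\ge\log n$, since otherwise $\Phi(\eta)\le N=O(n\log n)$. Let $\gamma>0$ be a small constant, to be chosen at the end. Constants that depend on it are denoted by $C_\gamma$.

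*Localisation.* We use two standard results.

- Freedman's inequality [Fr]: a martingale with increments bounded by $B$ and total conditional variance at most $v$ deviates by $x$ with probability at most $2\exp(-x^2/(2v+2Bx))$.
- The weak regularity lemma [FK]: there is a $k=k(\gamma)$ such that every symmetric matrix with entries in $[0,1]$ is within $\gamma$, in cut norm, of a symmetric matrix with entries in $[0,1]$ that is constant on the blocks of a partition into at most $k$ parts.

Let $Y^0$ have law $\pi(\cdot\mid\mathcal L)$, and let $\tilde q\in[0,p]^V$ be its vector of successive conditional probabilities. Freedman's inequality and a union bound over the $4^n$ pairs of vertex sets show that $\|Y^0-\tilde q\|_\square\le\gamma p$ with probability at least $\frac12$. Apply the weak regularity lemma to $\tilde q/p$ and round the entries down to multiples of $\gamma$.

By the pigeonhole principle, there are a partition $(V_i)$ into at most $k$ parts, a matrix $U$ with entries in $[0,p]$ that is constant on its blocks, and integers $m_{x,i}$, such that the function
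$$\Psi(y)=n^2\big(\|y-U\|_\square-3\gamma p\big)_++\sum_{x,i}\big|\deg_y(x,V_i)-m_{x,i}\big|$$
vanishes at $Y^0$ with probability at least $\exp(-C_\gamma n\log n)$.

Let $Y$ have law proportional to $\pi\,\mathbf 1_{\mathcal L}\,\mathrm e^{-\Psi}$. Then
$$D_{KL}(Y\,\|\,\pi)+\mathbb E\Psi(Y)=I(\eta)-\log\mathbb E\,\mathrm e^{-\Psi(Y^0)}.$$
As $Y$ is supported on $\mathcal L$, we have $D_{KL}(Y\,\|\,\pi)\ge I(\eta)$. Writing $T=\int_0^1h$ for this $Y$, we conclude that
$$D(\bar q)+T\le I(\eta)+C_\gamma n\log n,\qquad\mathbb E\Psi(Y)\le C_\gamma n\log n. \tag{11}$$
Changing one edge changes $\Psi$ by at most $4$. So $Y$ is $p'$-bounded, where $p'/(1-p')=\mathrm e^4p/(1-p)$. Note that $p\le p'\le \mathrm e^4p$.

Put $\theta=N/(\eta\mu)\le C/m$. By Lemma 6(iii), $D(\bar q)\ge\Phi(\eta)-\theta(f(\bar q)-\eta\mu)_+$. Since $f(Y)\le\eta\mu$, it suffices by (11) to prove that
$$\theta\,|f(\bar q)-\mathbb Ef(Y)|\le T+C_\gamma(\mathcal E+n\log n). \tag{12}$$

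*Exposure.* The function $h$ is nonnegative and increasing, so $h(\frac12)\le2T$. Choose $s\in[\frac14,\frac12]$ with $h'(s)\le8T$. Let $W=W_s$ and
$$Y^*=Y\mathbf 1_{V\setminus W},\qquad a=\mathbb E[Y^*\mid W]=\bar q\,\mathbf 1_{V\setminus W},\qquad b=\mathbb E_WY^*=q^W\mathbf 1_{V\setminus W}.$$
Then $\mathbb Ef(Y^*)=(1-s)^r\mathbb Ef(Y)$ and $\mathbb Ef(a)=(1-s)^rf(\bar q)$. We apply Lemma 8(i) with $p'$ in place of $p$. By (10), $\theta^2\bar\Delta\le C\mathcal E$, so
$$\theta\,|\mathbb Ef(b)-\mathbb Ef(Y^*)|\le C\sqrt{\mathcal ET}. \tag{13}$$

To compare $f(a)$ with $f(b)$, we use Lemma 11 for $a/p'$, $b/p'$, and $(1-s)U/p'$, so that $\zeta=(b-a)/p'$. Three estimates are needed.

First, Hoeffding's inequality and a union bound give $\mathbb E\|Y^*-(1-s)Y\|_\square^2\le Cp/n$. Moreover,
$$\|Y^*-(1-s)U\|_\square\le4\gamma p+\frac{\Psi(Y)}{n^2}+\frac{\|Y^*-(1-s)Y\|_\square^2}{\gamma p}.$$
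The last two terms have total mean at most $C_\gamma(\log n)/n$. By Jensen's and Markov's inequalities, both $a$ and $b$ are within $5\gamma p$ of $(1-s)U$ in cut norm, except with probability $C_\gamma(\log n)/(np)$.

Second, Lemma 7(ii) gives $\mathbb E\sum_e(b_e-a_e)^2\le4p'h(s)$. Hence $n^2p\,\mathbb E\|\zeta\|_2^2\le16T$.

Third, let $S_{x,i}=\sum_{y\in V_i}(b-a)(x,y)$, so that $|S_{x,i}|\le p'|V_i|$. Write
$$\deg_{Y^*}(x,V_i)=(1-s)m_{x,i}+(1-s)\big(\deg_Y(x,V_i)-m_{x,i}\big)+Z_{x,i},$$
where the sampling error satisfies $\mathbb EZ_{x,i}^2\le p'|V_i|$. Applying $\mathbb E_W-\mathbb E[\,\cdot\mid W]$ to this identity gives $S_{x,i}=S^{(1)}+S^{(2)}$, where
$$\mathbb E|S^{(1)}|\le2\,\mathbb E|\deg_Y(x,V_i)-m_{x,i}|,\qquad\mathbb E(S^{(2)})^2\le p'|V_i|.$$
Since $S_{x,i}^2\le2p'|V_i||S^{(1)}|+(S^{(2)})^2$, we get
$$n^2p\,\mathbb E\|\bar\zeta\|_2^2\le\sum_{x,i}\frac{\mathbb ES_{x,i}^2}{p'|V_i|}\le4\,\mathbb E\Psi(Y)+kn\le C_\gamma n\log n .$$

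For $y\in[0,p']^V$, we have $|\mathrm{Aut}(H)|f(y)=n^{v_H}(p')^r\big(t(y/p')+O(1/n)\big)$. The linear term in Lemma 11 has mean zero given $W$. On the exceptional event from the first estimate, the Taylor remainder is $O(1)$. Therefore
$$\theta\,|\mathbb Ef(b)-\mathbb Ef(a)|\le C\gamma^{1/4}T+C_\gamma n\log n. \tag{14}$$
The constants $C$ in (13) and (14) do not depend on $\gamma$. Choosing $\gamma$ small and applying the AM–GM inequality to (13) gives (12). ∎

## 6. Lower bounds for the lower tail

### 6.1. Tilting

We use the following standard observation. If, under some law $\nu$, the events $\mathcal L$ and $\log(\nu/\pi)\le t$ hold together with probability at least $c$, then $I(\eta)\le t+\log(1/c)$. Our first application is a quantitative version of [KS, Theorem 7].

**Lemma 12.** *If (1) holds with $\lambda\le1$, $p\le p_0<1$, and $\eta\in(0,1)$, then $I(\eta)\le\Phi(\eta)+C\sqrt{p|V|}$, where $C=C(r,K,\eta,p_0)$.*

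*Proof.* Since $I(\eta)\le N$, we may assume that $p|V|$ is large. Let $\nu$ be the product measure given by a minimiser for $\eta'=\eta-C_1/\sqrt{p|V|}$. By (1), the variance of $X$ under $\nu$ is at most $2^rK\mu^2/(p|V|)$. By (2) and (3), $\log(\nu/\pi)$ has mean $\Phi(\eta')$ and variance at most $2N/(1-p)$. For large $C_1$, Chebyshev's inequality and Lemma 6(iii) finish the proof. ∎

### 6.2. Subgraph counts

*Proof of the lower bound in Theorem 2.* Let $q$ be a minimiser for some $\eta'\in[\eta/2,(1+\eta)/2]$, to be chosen later. All constants are uniform in $\eta'$.

Every $q_e$ is positive. Indeed, raising $q_e$ from $0$ to a small $t$ saves about $t\log(1/t)$, while by Lemma 6(i) the constraint can be restored at cost $O(t)$. The constraint is active, so there is a Lagrange multiplier $\vartheta$ with
$$-i_p'(q_e)=\vartheta m_e,\qquad\text{where } m_e=\partial_ef(q). \tag{15}$$
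Multiplying by $q_e$ and summing gives $0\le\vartheta r\eta'\mu\le N$, by (2). Thus $|i_p'(q_e)|\le C$, and so $cp\le q_e\le p$.

Let $E_2$ be the set of pairs inside $\{1,\dots,\lfloor n/2\rfloor\}$ and let $E_1=V\setminus E_2$. Sample $Y$ on $E_1$ with probabilities $q$. Let $\hat y$ agree with $Y$ on $E_1$ and with $q$ on $E_2$. For $e\in E_2$, put $g_e=\partial_ef(\hat y)$, which has mean $m_e$.

**Claim 13.** *For every $e\in E_2$, we have $\mathrm{Var}(g_e)\ge c\sigma^2m^2$ and $\mathbb E(g_e-m_e)^4\le C\sigma^4m^4$.*

*Proof.* Let $F$ attain the maximum in the definition of $\sigma$; it has no isolated vertices. There are $\Theta(n^{v_F-2})$ copies of $F$ that contain $e$ and have all their other vertices outside $\{1,\dots,\lfloor n/2\rfloor\}$. Write the edge set of such a copy as $B\cup e$, with $B\subseteq E_1$. In the orthogonal expansion of $g_e$, the coefficient of $\prod_{w\in B}(Y_w-q_w)$ is at least $cn^{v_H-v_F}p^{r-e_F}$. Summing the variances of these terms gives the first bound.

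Expand the fourth central moment as a sum over $A_1,\dots,A_4\ni e$. A term vanishes unless each $A_i\setminus e$ meets another, and it is always at most $16p^{|\bigcup A_i|-1}$ in absolute value. In a nonvanishing term, the sets can be ordered so that at least two of them meet an earlier one outside $e$. Four applications of (10) give the second bound. ∎

By Hölder's inequality, $\mathbb E|g_e-m_e|\ge c\sigma m$. So $\Xi=\sum_{e\in E_2}q_e|g_e-m_e|$ satisfies $\mathbb E\Xi\ge c\sigma\mu$ and $\mathbb E\Xi^2\le C\sigma^2\mu^2$. By the Paley–Zygmund inequality, $\Xi\ge c\sigma\mu$ with probability at least a constant $c_1>0$.

Let $\chi_e=\mathrm{sgn}(g_e-m_e)-\kappa$, where $\kappa\in[-1,1]$ is chosen so that $\sum_{e\in E_2}q_e\chi_em_e=0$. For a small constant $\beta>0$, sample $Y$ on $E_2$ with probabilities
$$q_e^*=q_e(1-\beta\sigma\chi_e).$$
Put $q^*_e=q_e$ on $E_1$, and let $\nu$ be the resulting law of $Y$. By (15) and the choice of $\kappa$, the first-order change in $D$ vanishes. Hence
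$$D(q^*)\le\Phi(\eta')+C\beta^2\mathcal E .$$
Expanding each monomial of $f$ gives
$$\mathbb E\big[f(Y)\mid Y|_{E_1}\big]\le(1+C\beta^2\sigma^2)f(\hat y)-\beta\sigma\Big(\Xi-\kappa\sum_{e\in E_2}q_e(g_e-m_e)\Big).$$

By (10), $\sum_{A\cap B\ne\emptyset}(2p)^{|A\cup B|}\le C\mu^2/(n^2p)$. Up to a constant, this bounds the variances of $f(\hat y)$ and of $\sum_{e\in E_2}q_eg_e$, as well as the mean conditional variance of $f(Y)$ given $Y|_{E_1}$. By (3), $\log(\nu/\pi)-D(q^*)$ is a sum of martingale differences with total variance at most $Cn^2p$.

Chebyshev's inequality now shows that, for small $\beta$, with probability at least $c_1/2$,
$$\frac{f(Y)}\mu\le\eta'-c_2\beta\sigma^2+\frac{C_2}{n\sqrt p}\qquad\text{and}\qquad\log\frac{\nu(Y)}{\pi(Y)}\le\Phi(\eta')+C\beta^2\mathcal E+Cn\sqrt p .$$
Choose $\eta'=\eta+c_2\beta\sigma^2-C_2/(n\sqrt p)$. By Lemma 6(iii), $\Phi(\eta')\le\Phi(\eta)-c\beta\mathcal E+Cn\sqrt p$. Therefore
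$$I(\eta)\le\Phi(\eta)-(c\beta-C\beta^2)\mathcal E+Cn\sqrt p,$$
and it remains to fix $\beta$ small. ∎

### 6.3. Optimality of Theorem 4

The example is a disjoint union of circles. Its minimisers break the rotational symmetry, and the freedom to rotate each circle accounts for the logarithm. We use the standard inequality
$$D_{KL}(P\,\|\,Q)\ge P(\mathcal A)\log\frac1{Q(\mathcal A)}-\log2, \tag{16}$$
valid for every event $\mathcal A$.

*Proof of Theorem 5.* Let $m=\lceil1/(\lambda p)\rceil$, and let $V$ consist of $M$ copies of $\mathbb Z_m$. Join distinct $x,y$ in the same copy by an edge of weight $1-\cos(2\pi(x-y)/m)$. All degrees equal $m$ and $\Delta_2\le2$, so (1) holds with $K=4$. For $q\in[0,p]^V$, put
$$a_j=\frac1{pm}\sum_xq_{j,x},\qquad b_j=\frac1{pm}\sum_xq_{j,x}\,\mathrm e^{2\pi\mathrm ix/m}.$$
Then $f(q)/\mu=\frac1M\sum_j(a_j^2-|b_j|^2)$.

Fix a small absolute constant $\ell$, let $\eta=21\ell^4$, and assume that $\lambda$ is small in terms of $\ell$. The vector equal to $p$ on an arc of $\lfloor\ell m\rfloor$ points of each circle, and to $0$ elsewhere, shows that $\Phi(20\ell^4)\le(1-\ell/2)|V|\,i_p(0)$.

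Let $q$ be a minimiser for $\eta-\lambda\ge20\ell^4$, and let $a$ be the average of its $a_j$. By convexity,
$$D(q)\ge|V|\,i_p(ap)\ge|V|\big(i_p(0)-ap\log(2\mathrm e/a)\big).$$
As $i_p(0)\ge p$, it follows that $a\log(2\mathrm e/a)\ge\ell/2$, and so $a\ge\ell^{3/2}$. Hence $\frac1M\sum_j|b_j|^2\ge a^2-\eta\ge\ell^3/2$. Since $|b_j|\le1$, at least $\ell^3M/4$ circles have $|b_j|^2\ge\ell^3/4$. Call them *polarised*.

Rotate $q$ on each circle by an independent uniform $\omega_j\in\mathbb Z_m$, and sample $Y$ from the rotated vector. By the chain rule, $D_{KL}(Y\,\|\,\pi)=D(q)-\sum_jI_j$, where $I_j\ge0$ is the mutual information between $\omega_j$ and the restriction of $Y$ to the $j$th circle.

Consider a polarised circle. Given $\omega_j$, the variable $\frac1{pm}\sum_xY_{j,x}\mathrm e^{2\pi\mathrm ix/m}$ has mean $b_j\mathrm e^{2\pi\mathrm i\omega_j/m}$ and variance at most $\lambda$. It is therefore within $2\sqrt\lambda$ of this mean with probability at least $\frac34$. If $\omega_j$ is resampled independently, the same event has probability $O_\ell(\sqrt\lambda)$. By (16), $I_j\ge\frac13\log(1/\lambda)$. As $M\ge\lambda p|V|/2$, we obtain
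$$D_{KL}(Y\,\|\,\pi)\le\Phi(\eta-\lambda)-\frac{\ell^3}{24}\,\lambda\log(1/\lambda)\,p|V|.$$

Finally, $f(Y)$ is a sum of $M$ independent bounded variables and has mean at most $(\eta-\lambda)\mu$. Thus $Y\in\mathcal L$ with probability tending to one as $M\to\infty$. By (16), $I(\eta)\le(1+o(1))\big(D_{KL}(Y\,\|\,\pi)+\log2\big)$. The assertion follows from the upper bound in Lemma 6(iii), provided that $c$ is small and $M$ is large. ∎

## 7. Applications

*Proof of Theorem 1.* We have $\mathcal E_{K_3}(n,p)=n/p$, which is at least $n\log n$ when $p\le1/\log n$. Apply Theorem 2. ∎

*Proof of Theorem 3.* Whenever (1) holds with $\lambda\le1$ and $p\le p_0$, Theorem 4 and Lemmas 6(iii) and 12 give, for fixed $\eta\in(0,1)$,
$$-C\sqrt{p|V|}\le\Phi(\eta)-I(\eta)\le C\Big(\lambda\log\frac{\mathrm e}\lambda\cdot p|V|+\sqrt{p|V|}\Big). \tag{17}$$
The hypergraph of $k$-term progressions in $\{1,\dots,n\}$ has at least $c_kn^2$ edges, $\Delta_1\le kn$, and $\Delta_j\le\binom k2$ for $j\ge2$. It therefore satisfies (1) with $K=K(k)$ and $\lambda=n^{-1/(k-1)}/p$. Since $\lambda p|V|=n^{1-1/(k-1)}\ge\sqrt{p|V|}$, the theorem follows from (17). ∎

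Theorem 4 and (17) apply equally to copies of a fixed uniform hypergraph in a binomial random hypergraph, for which (1) is verified in [KS, Section 7].
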